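\documentclass[reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\dd}{\mathrm{d}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A local law for random $G$-circulants]{Random $G$-circulant matrices. A local law and the optimal rate of convergence for eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of a random convolution operator on an arbitrary finite group $G$. The coefficients are i.i.d., have the covariance of a standard complex Gaussian variable and finite moments of all orders, and may be discrete. We show that the logarithmic potential of the spectral measure differs from that of the Plancherel mixture of Ginibre laws by at most $|G|^{-1/2+o(1)}$, in expectation and on average over any disc of radius at least $1/|G|$. The exponent is optimal for every sequence of groups. This gives a local law down to the scale $|G|^{-1/4+\varepsilon}$. For the symmetric group $S_N$ the expected Wasserstein distance to the circular law is $(N!)^{-1/4+o(1)}$.

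The proof rests on an exact formula for the mean log-determinant of a shifted Ginibre matrix and on a bound for the smallest singular value which remains valid far below the spacing of singular values.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $n\ge2$ and let $X=(X_g)_{g\in G}$ be independent copies of a complex random variable $\xi$ with
\begin{equation}\label{eq:xi}
\E\xi=\E\xi^2=0,\qquad \E|\xi|^2=1 .
\end{equation}
Convolution with $X$ is the operator on $\C^G$ with the $G$-circulant matrix $P_X=[X_{hg^{-1}}]_{h,g\in G}$. We write $L_A$ for the empirical distribution of the eigenvalues of a matrix $A$. Our subject is the random measure $L_G=L_{n^{-1/2}P_X}$.

For Abelian groups, Meckes \cite{Me} proved that $L_G$ converges to the standard complex Gaussian law. The general case was taken up by Adamczak \cite{Ad}. Let $\widehat G$ be the set of classes of irreducible unitary representations, let $d_\Lambda=\dim\Lambda$, and let $\mu_G(\Lambda)=d_\Lambda^2/n$ be the Plancherel measure. By \cite[Corollary 3.2]{Ad},
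\[
L_G=\sum_{\Lambda\in\widehat G}\mu_G(\Lambda)L_{A_\Lambda},\qquad\text{where}\quad A_\Lambda=\frac1{\sqrt n}\sum_{g\in G}X_g\Lambda(g).
\]
If $\xi$ is Gaussian, the $A_\Lambda$ are independent complex Ginibre matrices. The mean of $L_G$ is then
\begin{equation}\label{eq:Theta}
\Theta_G=\sum_{\Lambda\in\widehat G}\mu_G(\Lambda)\theta_{d_\Lambda},\qquad\text{where}\quad \frac{d\theta_d(z)}{dz}=\frac1\pi e^{-d|z|^2}\sum_{l=0}^{d-1}\frac{d^l|z|^{2l}}{l!}.
\end{equation}
We write $\theta_\infty$ for the uniform law on the unit disc.

Theorem 1.10 of \cite{Ad} states that for Gaussian $\xi$ the measures $L_G$ converge in probability, as $n\to\infty$, to a mixture of the laws $\theta_d$, $d\le\infty$, provided that the law of $d_\Lambda$ under $\mu_G$ converges. No rate is given. The analogous result for singular values is proved there for general $\xi$. Universality for eigenvalues, in particular on symmetric groups, is conjectured in \cite[Section 7]{Ad}. Zhao \cite{Zh} has recently classified the limiting mixtures and extended both theorems to $\E\xi^2\neq0$, again with Gaussian coefficients in the case of eigenvalues.

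For matrices with independent entries much more is known than the circular law \cite{TV10}. There are local laws on the optimal scale \cite{BYY,TV15} and nearly optimal rates of convergence \cite{GJ,Ja}. Local laws also hold for entries with decaying correlations, under a regularity assumption \cite{AK}. These results do not cover $A_\Lambda$, whose entries may all depend on all of the discrete variables $X_g$. The universality theory of \cite{BvH} does apply to such sums, but it controls singular values only on much coarser scales than we need.

The purpose of this article is to obtain estimates of the same precision for all finite groups. The distribution of $\xi$ will enter only through a number $K$ such that
\begin{equation}\label{eq:K}
K\ge\max(2,\log n),\qquad \E|\xi|^21_{\{|\xi|>K\}}\le n^{-4}.
\end{equation}
One can take $K=C_\xi\log n$ if $\xi$ has exponential tails, $K=C_{\xi,p}n^{4/(p-2)}$ if $\E|\xi|^p<\infty$ for some $p>2$, and $K=n^{o(1)}$ if all moments are finite. The letters $C,c$ denote positive universal constants, which may change between occurrences. For a measure $\nu$ on $\C$ let $U_\nu(z)=\int\log|z-\lambda|\,d\nu(\lambda)$. Our main result is the following.

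\begin{theorem}\label{thm:main}
Assume \eqref{eq:xi} and \eqref{eq:K}. For every finite group $G$ of order $n\ge 2$ and every disc $D\subset\C$ of radius at least $1/n$,
\[
\frac1{|D|}\,\E\int_D\big|U_{L_G}(z)-U_{\Theta_G}(z)\big|\,dz\le\frac{K^C}{\sqrt n}.
\]
\end{theorem}

Let $\dd(\nu,\nu')$ be the supremum of $|\int f\,d(\nu-\nu')|$ over $C^2$ functions with $|\nabla f|\le1$ and $|\nabla^2f|\le1$. Let $W_1$ be the Wasserstein distance and put $N_G=\sum_\Lambda d_\Lambda$.

\begin{corollary}\label{cor:rates}
Under the assumptions of Theorem \ref{thm:main} the following statements hold.
\begin{enumerate}[(i)]
\item If $f\in C^2$ is supported in the unit disc, $z_0\in\C$ and $r\ge1/n$, then
\[
\E\Big|\int\frac1{r^2}f\Big(\frac{z-z_0}r\Big)\,d(L_G-\Theta_G)(z)\Big|\le\frac{K^C\|\Delta f\|_\infty}{r^2\sqrt n}.
\]
\item We have
\[
\frac{\E|\Re\xi|}{\sqrt n}\le\E\,\dd(L_G,\Theta_G)\le\frac{K^C}{\sqrt n},\qquad \frac2{3\sqrt{N_G}}\le\E\,W_1(L_G,\Theta_G)\le\frac{K^C}{n^{1/4}}.
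\]
\item The lower bounds in (ii) remain true with $\theta_\infty$ in place of $\Theta_G$. Moreover,
\[
\E\,\dd(L_G,\theta_\infty)\le\frac{K^C}{\sqrt n}+\frac{N_G}{4n},\qquad \E\,W_1(L_G,\theta_\infty)\le\frac{K^C}{n^{1/4}}+C\sqrt{\frac{N_G}n}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
By (ii), the rate $n^{-1/2}$ cannot be improved for any group. The scale $n^{-1/4}$ in (i) and the Wasserstein rate are optimal among bounds depending only on $n$, see Section \ref{sec:examples}. Since $\theta_d\to\theta_\infty$, part (ii) contains \cite[Theorem 1.10]{Ad} and extends it to every $\xi$ with a sufficiently high finite moment.
\end{remark}

We will prove Theorem \ref{thm:main} for arbitrary weights, which covers every representation of $G$ and not only the regular one.

\begin{theorem}\label{thm:weights}
Assume \eqref{eq:xi} and \eqref{eq:K}. Let $\mu$ be a probability measure on $\widehat G$ and put
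\[
L_\mu=\sum_\Lambda\mu(\Lambda)L_{A_\Lambda},\qquad\Theta_\mu=\sum_\Lambda\mu(\Lambda)\theta_{d_\Lambda},\qquad\sigma^2=\sum_\Lambda\frac{\mu(\Lambda)^2}{d_\Lambda^2}.
\]
Then $|D|^{-1}\E\int_D|U_{L_\mu}-U_{\Theta_\mu}|\,dz\le K^C\sigma$ for every disc $D$ of radius at least $1/n$.
\end{theorem}

As $\sum_\Lambda d_\Lambda^2=n$, we always have $\sigma^2\ge1/n$, with equality for $\mu=\mu_G$. For $\mu=\delta_\Lambda$ we have $\sigma=1/d_\Lambda$. An ingredient of the proof which may be useful elsewhere is the following estimate.

\begin{theorem}\label{thm:lsv}
Assume \eqref{eq:xi} and \eqref{eq:K}. For all $\Lambda\in\widehat G$, $z\in\C$ and $\varepsilon\ge0$,
\[
\p\Big(s_{\min}(A_\Lambda-z)\le\frac\varepsilon{d_\Lambda}\Big)\le K^C\Big(\varepsilon^2+\frac{d_\Lambda}n\Big).
\]
\end{theorem}

The article is organized as follows. Section \ref{sec:examples} contains examples. In Section \ref{sec:Gaussian} we derive from a kernel of Desrosiers and Forrester \cite{DF} an exact formula for the mean log-determinant of a Gaussian perturbation of a matrix. We use it to bound derivatives uniformly in the dimension and in the size of the perturbation.

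Section \ref{sec:small} deals with small singular values. It uses approximate integration by parts, in the manner of \cite{KKP,HKR}, and an analogue of the incompressibility of almost null vectors \cite{RV}, which we obtain by Maurey's sampling argument \cite{Pi}. In Section \ref{sec:universality} we complete the proofs with the semigroup form of Stein's method, as in \cite{Go}. Section \ref{sec:questions} lists what remains open, and auxiliary lemmas are collected in the Appendix.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|_{L_p}$ for norms of random variables. We identify $\C$ with $\R^2$. The symbols $\nabla_g,\Delta_g,\E_g$ refer to the variable $X_g\in\R^2$, whose covariance matrix is $\frac12\mathrm{Id}$. We use Schur orthogonality in the form
\begin{equation}\label{eq:Schur}
\frac1n\sum_{g}\Big|\sum_\Lambda\tr B_\Lambda\Lambda(g)\Big|^2=\sum_\Lambda\frac{\|B_\Lambda\|_2^2}{d_\Lambda},\qquad\text{in particular}\quad\frac1n\sum_g|w^*\Lambda(g)v|^2=\frac{|v|^2|w|^2}{d_\Lambda}.
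\end{equation}

\section{Examples}\label{sec:examples}

In this section $\xi$ is fixed and has finite moments of all orders.

\begin{enumerate}[(I)]
\item Let $G=S_N$, so that $n=N!$. The number of irreducible representations is the number of partitions of $N$, which is $e^{O(\sqrt N)}=n^{o(1)}$. By the Cauchy--Schwarz inequality, $N_G\le n^{1/2+o(1)}$. Corollary \ref{cor:rates} gives
\[
\E\,\dd(L_{S_N},\theta_\infty)=(N!)^{-1/2+o(1)},\qquad\E\,W_1(L_{S_N},\theta_\infty)=(N!)^{-1/4+o(1)}.
\]
By the Borel--Cantelli lemma the circular law holds almost surely.

\item The affine group of a field with $q$ elements has order $q(q-1)$. It has $q-1$ characters and one further irreducible representation, of dimension $q-1$. Thus $N_G\le2\sqrt n$, and both upper bounds of Corollary \ref{cor:rates}(ii) are sharp up to the factor $K^C$. There are at most $2\sqrt n$ distinct eigenvalues, so no local law can hold on scales much smaller than $n^{-1/4}$.

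\item For $G=GL_2(\mathbb F_q)$ we have $n\sim q^4$, and $\mu_G$ is concentrated on dimensions $q-1,q,q+1$. The local law holds on the scale $q^{-1+\varepsilon}$, far below the spacing $q^{-1/2}$ in a single block. In particular the profile of $\theta_q$ in the layer of width $q^{-1/2}$ around the unit circle is universal after averaging over $\Lambda$.
\end{enumerate}

\section{The Gaussian case}\label{sec:Gaussian}

Let $Z$ be a $d\times d$ matrix with i.i.d. standard complex Gaussian entries. For a $d\times d$ matrix $B$ and $s>0$ define
\[
\Psi_s(B)=\E\log|\det(B+\sqrt sZ)|^2 .
\]
This is a smooth function of $B$ which depends only on its singular values. We have
\[
\Psi_s(B)=\Psi_1(B/\sqrt s)+d\log s,\qquad 2d\,U_{\theta_d}(z)=\Psi_{1/d}(-z\,\mathrm{Id}).
\]
Let $a_1,\dots,a_d$ be the eigenvalues of $B^*B$ and let $\mathcal E_j$ be i.i.d. standard exponential variables. Put
\[
\chi(y)=\prod_j(a_j+y),\qquad q_y=\sum_j\frac{\mathcal E_j}{a_j+y}.
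\]

\subsection{An exact formula}

\begin{prop}\label{prop:formula}
\begin{enumerate}[(i)]
\item If $B$ is invertible, then $\Psi_s(B)=\log|\det B|^2+\int_0^\infty\E(q_y-1/s)_+\,dy$.
\item For all $B$ and $s\le s'$ we have $0\le\Psi_{s'}(B)-\Psi_s(B)\le d\log(s'/s)$.
\item For all $B$ and $y_0>0$ we have $\Psi_1(B)=\log\chi(y_0)-y_0+\int_0^\infty\mathcal I(y)\,dy$, where for $y\ne y_0$,
\[
\mathcal I(y)=\frac1{2\pi}\int_\R\frac{e^{v-y}}{(v-y)^2}\frac{\chi(y)}{\chi(v)}\,dt\ge0,\qquad v=y_0+it .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that the $a_j$ are positive and distinct. By \cite[Section 5, Proposition 5]{DF}, the eigenvalues of $(B+Z)^*(B+Z)$ form a determinantal process on $[0,\infty)$. Its kernel is a finite sum of products of a polynomial and a function $e^{-x}I_0(2\sqrt{a_jx})$, and its intensity at $0$ is
\[
\int_0^\infty du\oint\frac{dv}{2\pi i}\frac{e^{v-u}}{u-v}\frac{\chi(u)}{\chi(v)}=\int_0^\infty\sum_je^{-(a_j+u)}\prod_{k\ne j}\frac{a_k+u}{a_k-a_j}\,du=\int_0^\infty\p(q_u>1)\,du .
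\]
Here the contour surrounds the points $-a_j$ but not $u$. The last step is the formula for the tail of a sum of independent exponential variables with rates $a_j+u$. By scaling, for $M=B+\sqrt sZ$ the intensity of the eigenvalues of $M^*M$ at $0$ is $\rho_s=s^{-2}\int_0^\infty\p(sq_y>1)\,dy$.

The function $F(M)=\log\det(M^*M+\eta^2)$ satisfies
\begin{equation}\label{eq:Laplace}
\partial_x\partial_{\bar x}F(M+xV)\big|_{x=0}=\eta^2\tr\big[(M^*M+\eta^2)^{-1}V^*(MM^*+\eta^2)^{-1}V\big]\ge0 .
\end{equation}
Summing over matrix units $V$ and using the heat equation, we get
\[
\partial_s\E F(M)=\eta^2\,\E\big(\tr(M^*M+\eta^2)^{-1}\big)^2.
\]
Expand the square as a sum over pairs of eigenvalues and let $\eta\to0$. The one- and two-point functions are continuous and decay exponentially, locally uniformly in $s>0$. Hence the diagonal terms converge to $\rho_s$, and the others contribute $O(\eta^2\log^2\eta)$. Therefore $\partial_s\Psi_s(B)=\rho_s$.

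Since $sq_y>1$ implies $y<s\sum_j\mathcal E_j$, we have $\rho_s\le d/s$, which gives (ii). Integration from $0$ to $s$ gives (i), because $\int_0^sr^{-2}1_{\{rq>1\}}\,dr=(q-1/s)_+$.

For (iii) note that $\chi(y)/\chi(v)=\E e^{-(v-y)q_y}$. The integral $\frac1{2\pi i}\int e^{wu}w^{-2}\,dw$ over a vertical line equals $u_+$ if $\Re w>0$ and $(-u)_+$ if $\Re w<0$. Thus
\[
\mathcal I(y)=\E(1-q_y)_+\quad\text{for }y<y_0,\qquad \mathcal I(y)=\E(q_y-1)_+\quad\text{for }y>y_0.
\]
Now (iii) follows from (i) and $\int_0^{y_0}(\E q_y-1)\,dy=\log\chi(y_0)-\log\chi(0)-y_0$.

The restrictions on the $a_j$ are removed by dominated convergence, using $(q-1/s)_+\le\min(q,sq^2)$.
\end{proof}

\subsection{Estimates of derivatives}

Let $B=\diag(b_j)$ with $b_j\ge0$, so that $a_j=b_j^2$. Let $y_0$ be the least $y\ge1$ with $\sum_j(a_j+y)^{-1}\le1$, and put $r_j=(a_j+y_0)^{-1}$. Then $y_0\le d$ and $\sum_jr_j\le1$, with equality in the latter if $y_0>1$. For a matrix $V\ne0$ define
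\[
T=\big[(r_ir_j)^{1/4}V_{ij}\big]_{i,j},\qquad\beta=\|T\|_3+\Big(\sum_j|T_{jj}|^2\Big)^{1/2}\le2\|T\|_2 .
\]

\begin{lemma}\label{le:analytic}
There is a universal $\varepsilon>0$ such that for $|x|<\varepsilon/\beta$,
\[
\Psi_1(B+xV)=\Psi_1(B)+\mathcal P(x,\bar x)+\mathcal R(x,\bar x).
\]
Here $\mathcal R$ is holomorphic and bounded by $C\log(2d)$ on the bidisc of radius $\varepsilon/\beta$, and $\mathcal P$ is a polynomial of degree at most two without constant term. The linear coefficients of $\mathcal P$ are bounded by $\|V\|_2$ and the quadratic ones by $\|T\|_2^2$.
\end{lemma}

\begin{proof}
For $|x|,|x'|<\varepsilon/\beta$ let $S=(B+x'V^*)(B+xV)$.

\emph{Step 1: expansion of the determinant.} Let $\Re\zeta\ge0$ and $|\zeta|\ge y_0/8$. Let $\bz=\diag(\zeta_j)$ with each $\zeta_j\in\{\zeta,\bar\zeta\}$. Then $|a_j+\zeta_j|\ge c(a_j+y_0+|\zeta|)$. With $p=|\zeta|^{1/2}$ we have
\[
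\det(S+\bz)=\det\begin{pmatrix}p&B+xV\\-B-x'V^*&\bz/p\end{pmatrix}.
\]
For $x=x'=0$ this matrix is a direct sum of $2\times2$ blocks, and the inverse of the $j$-th block has norm at most $C\sqrt{r_j}$. Hence $\det(S+\bz)=\prod_j(a_j+\zeta_j)\det(1+W)$, where $W$ is linear in $(x,x')$ and $\|W\|_3\le C\varepsilon$. It follows that $\log\det(1+W)=\mathcal P_{\bz}+O(\varepsilon^3)$, where $\mathcal P_{\bz}$ is the Taylor polynomial of degree two. A direct computation gives
\[
\mathcal P_{\bz}=\sum_j\frac{b_j(xV_{jj}+x'\overline{V_{jj}})}{a_j+\zeta_j}+\sum_{i,j}\frac{xx'\zeta_i|V_{ij}|^2-\frac12b_ib_j(x^2V_{ij}V_{ji}+x'^2\overline{V_{ij}V_{ji}})}{(a_i+\zeta_i)(a_j+\zeta_j)}.
\]
Let $\mathcal P$ be this polynomial for $\zeta=y_0$. The bounds on its coefficients follow from $b_jr_j\le\sqrt{r_j}$, $y_0r_ir_j\le\sqrt{r_ir_j}$ and $\sum r_j\le1$.

Put $w_j=\min(1,|\zeta-y_0|r_j)$ and $\omega(\zeta)=\sum_jw_j^2$. We have $(a_j+\zeta_j)^{-1}=r_j(1+O(w_j))$. Moreover,
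\[
\Big|\frac{\zeta_i}{(a_i+\zeta_i)(a_j+\zeta_j)}-y_0r_ir_j\Big|\le C\sqrt{r_ir_j}\,(w_i+w_j).
\]
Indeed, both terms on the left are $O(\sqrt{r_ir_j})$, which settles the case $\max(w_i,w_j)=1$. In the other case we use $|\zeta-y_0|r_ir_j\le\sqrt{r_ir_j}(w_i+w_j)$. Consequently
\[
|\mathcal P_{\bz}-\mathcal P|\le\frac{C\varepsilon}\beta\sum_j|T_{jj}|w_j+\frac{C\varepsilon^2}{\beta^2}\sum_{i,j}|T_{ij}|^2(w_i+w_j)\le C\varepsilon\big(\omega(\zeta)^{1/2}+\omega(\zeta)^{1/3}\big).
\]
For the double sum we used H\"older's inequality $\tr(\diag(w)TT^*)\le\|\diag(w)\|_3\|T\|_3^2$ and its analogue for $T^*T$. We have shown that
\begin{equation}\label{eq:expansion}
\det(S+\bz)=\prod_j(a_j+\zeta_j)\,\exp\big(\mathcal P+O(\varepsilon(1+\omega(\zeta)))\big).
\end{equation}

\emph{Step 2: the integrand.} For $y\ge0$ and $v=y_0+it$ put $u=y-y_0$ and
\[
\Pi_{x,x'}(y,v)=e^{v-y}\frac{\det(S+y)}{\det(S+v)}.
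\]
Since $|\chi(v)|\ge\chi(y_0)2^{\omega(v)/2}$, formula \eqref{eq:expansion} gives $|\det(S+v)|\ge c|e^{\mathcal P}|\chi(y_0)$ if $\varepsilon$ is small.

We cannot apply \eqref{eq:expansion} directly to the numerator, because $y$ may be close to $0$. Instead let $\zeta=y+iu/4$, which satisfies $|\zeta|\ge y_0/8$. A determinant is affine in each diagonal entry, so $\det(S+y)$ is the average of $\det(S+\bz)$ over the $2^d$ choices of $\bz$.

The function $\psi(w)=\log|1+w+iw/4|-w$ satisfies
\[
\psi(0)=0,\qquad\psi(-1)=1-\log4<0,\qquad\psi'(w)=-\frac{w(15+17w)}{16(1+w)^2+w^2}.
\]
Hence $\psi(w)\le-c\min(|w|,w^2)$ for $w\ge-1$. Now $\prod_j|a_j+\zeta_j|=\chi(y_0)\exp\sum_j(ur_j+\psi(ur_j))$ and $\omega(\zeta)\le2\sum_j\min(1,u^2r_j^2)$. For small $\varepsilon$, \eqref{eq:expansion} therefore yields
\[
|\Pi_{x,x'}|\le C\exp\Big(-u\Big(1-\sum_jr_j\Big)-c\sum_j\min(|u|r_j,u^2r_j^2)\Big)\le C\min(1,e^{d-cu}).
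\]
In the last step, for $u<0$ we used that either $\sum r_j=1$ or $|u|\le y_0=1$. For $u>0$ we used $\min(w,w^2)\ge w-1$.

On the disc $|\zeta-y_0|\le3/4$ the holomorphic function $\det(S+\zeta)/(e^{\mathcal P}\chi(y_0))$ is bounded above and below in modulus by universal constants, by \eqref{eq:expansion} and $\sum r_j\le1$. Thus $\Pi_{x,x'}=1+O(|v-y|)$ when $|v-y|\le1/2$. Altogether,
\[
|\Pi_{x,x'}-\Pi_{0,0}|\le C\min(1,|v-y|)\min(1,e^{d-cu}).
\]

\emph{Step 3: conclusion.} Define
\[
\mathcal R(x,x')=\Big(\log\frac{\det(S+y_0)}{\chi(y_0)}-\mathcal P\Big)+\frac1{2\pi}\int_0^\infty\!\!\int_\R\frac{\Pi_{x,x'}-\Pi_{0,0}}{(v-y)^2}\,dt\,dy .
\]
The first term is bounded by Step 1. By Step 2 the integral converges uniformly, and its modulus is at most
\[
C\int_{-d}^\infty\log(1+1/|u|)\min(1,e^{d-cu})\,du\le C\log(2d).
\]
So $\mathcal R$ is holomorphic and satisfies the required bound. The identity follows from Proposition \ref{prop:formula}(iii), applied to $B+xV$ and to $B$ with the same $y_0$.
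\end{proof}

\begin{corollary}\label{cor:derivatives}
Let $\Lambda\in\widehat G$ have dimension $d$, let $B$ be any $d\times d$ matrix, and let $h_g(x)=\Psi_s(B+x\Lambda(g))$. Put $\ell=\log(2d)$ and
\[
\kappa=\kappa_s(B)=\min\Big(\frac1d\sum_j(a_j+s)^{-1/2},\ (ds)^{-1/2}\Big).
\]
Then $\|\nabla\Psi_s(B)\|_2\le C\ell/\sqrt s$. Moreover, with suprema over $|x|\le c\sqrt s$,
\[
\frac1n\sum_g\sup\big(|\nabla^2h_g|^2+s|\nabla^3h_g|^2\big)\le\frac{C\ell^2d\kappa^2}s,\qquad\frac1n\sum_g\sup|\nabla^3h_g|\le\frac{C\ell\kappa}s .
\]
\end{corollary}

\begin{proof}
By scaling we may take $s=1$, and then $\sum_j\sqrt{r_j}\le d\kappa$. We pass to the singular bases of $B$. Lemma \ref{le:analytic}, Cauchy's estimates and $\beta\le2\|V\|_2$ give the bound on the gradient.

In these bases $\Lambda(g)$ becomes a unitary matrix $V$. By \eqref{eq:Schur}, the average of $|V_{ij}|^2$ over $g$ is $1/d$. Unitarity gives $\|T\|_2^2\le\sum r_j\le1$, so $\beta\le2$. For $|x|\le\varepsilon/4$ Cauchy's estimates yield
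\[
|\nabla^2h_g|\le C\ell\|T\|_2^2,\qquad|\nabla^3h_g|\le C\ell\beta^3\le C\ell\|T\|_2^2 .
\]
The average of $\|T\|_2^4\le\|T\|_2^2$ is at most $(\sum\sqrt{r_j})^2/d\le d\kappa^2$. This proves the first inequality.

It remains to show that the average of $\beta^3$ is at most $C\kappa$. Let $Q=\diag(\sqrt{r_j})$. If $\phi,\phi'$ are the left and right unit singular vectors of $T$ for a singular value $\lambda$, then
\[
\lambda\le|Q^{1/2}\phi|\,|Q^{1/2}\phi'|\le\tfrac12(\phi^*Q\phi+\phi'^*Q\phi').
\]
Multiplying by $\lambda^2$ and summing, we get $\|T\|_3^3\le\frac12\sum_{i,j}(\sqrt{r_i}+\sqrt{r_j})|T_{ij}|^2$. The average of the right-hand side is $d^{-1}\sum r_i\sum\sqrt{r_j}\le\kappa$. Finally, $(\sum|T_{jj}|^2)^{3/2}\le(\sum\sqrt{r_j})\sum|T_{jj}|^2$, and the average of this expression is also at most $\kappa$.
\end{proof}

\section{Small singular values}\label{sec:small}

In this section we assume \eqref{eq:xi} and
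\begin{equation}\label{eq:bounded}
|\xi|\le K,\qquad\max(K_0,\log n)\le K\le\sqrt n,
\end{equation}
where $K_0$ is a large universal constant. We make no attempt to optimize powers of $K$.

Fix $z\in\C$ and $\Lambda\in\widehat G$ of dimension $d$. Write $A=A_\Lambda$ and $M=A-z$, and let $s_j$ be the singular values of $M$. Define
\[
m(\eta)=\frac1d\sum_j\frac\eta{s_j^2+\eta^2},\qquad\bar m(\eta)=\frac1d\sum_j\frac1{(s_j^2+\eta^2)^{1/2}},\qquad\eta_*=\frac{K^{200}}{\sqrt{nd}}.
\]

\begin{prop}\label{prop:Wegner}
For $\eta\ge\eta_*$ we have $\|m(\eta)\|_{L_2}\le CK^2$ and $\|\bar m(\eta)\|_{L_2}\le CK^3$.
\end{prop}

A dyadic decomposition gives $\bar m(\eta)\le1+C\sum_{k\ge0,\,2^k\eta\le1}m(2^k\eta)$. Thus, for $\eta'\ge1/n$ and $p\ge1$,
\begin{equation}\label{eq:dyadic}
\sup_{\eta\ge\eta'}\|\bar m(\eta)\|_{L_p}\le CKm_*,\qquad\text{where}\quad m_*=\max\Big(1,\sup_{\eta\ge\eta'}\|m(\eta)\|_{L_p}\Big)<\infty .
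\end{equation}
By Lemma \ref{le:concentration}(i),
\begin{equation}\label{eq:norm}
\p(\|A\|\ge u)\le2de^{-3u/8}\quad\text{for }u\ge1,\qquad\big\|\,\|A\|\,\big\|_{L_p}\le CK\quad\text{for }p\le K+2 .
\end{equation}

\subsection{Integration by parts}

Introduce the Hermitian matrices
\[
H=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad\mathcal V_g(x)=\frac1{\sqrt n}\begin{pmatrix}0&x\Lambda(g)\\\bar x\Lambda(g)^*&0\end{pmatrix}.
\]
Put $R=(H-i\eta)^{-1}$ and $F=\log|\det(H-i\eta)|=\log\det(M^*M+\eta^2)$. The $k$-th derivative of $F$ in a direction $\mathcal V$ is $(-1)^{k-1}(k-1)!\,\Re\tr(R\mathcal V)^k$. Let
\[
T_g=n^{-1/2}(MM^*+\eta^2)^{-1/4}\Lambda(g)(M^*M+\eta^2)^{-1/4}.
\]
The matrix $|R|^{1/2}\mathcal V_g(x)|R|^{1/2}$ has off-diagonal blocks $xT_g$ and $\bar xT_g^*$. We have $\|T_g\|\le1/(\eta\sqrt n)$. By \eqref{eq:Schur} and \eqref{eq:Laplace},
\begin{equation}\label{eq:sums}
\sum_g\|T_g\|_2^2=d\bar m^2,\qquad\sum_g\tfrac12\Delta_gF=2dm^2,\qquad\Delta_gF\ge0 .
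\end{equation}
Moreover,
\begin{equation}\label{eq:Euler}
\sum_gX_g\cdot\nabla_gF=2\Re\tr\big[(M^*M+\eta^2)^{-1}M^*A\big]\le2d\|A\|\bar m .
\end{equation}
Put $\mathcal D_g=\E_g[X_g\cdot\nabla_gF-\frac12\Delta_gF]$. Then
\begin{equation}\label{eq:basic}
2d\,\E m^2\le2d\,\E\|A\|\bar m+\sum_g\E|\mathcal D_g| .
\end{equation}
We write $T_g(x)$ for $T_g$ evaluated with $X_g$ replaced by $x$.

\begin{lemma}\label{le:defect}
\begin{enumerate}[(i)]
\item If $K\|T_g(x)\|\le\vartheta\le1/4$ for some $|x|\le K$, then $|\mathcal D_g|\le CK^2\vartheta\|T_g(x)\|_2^2$.
\item In all cases $|\mathcal D_g|\le CK^2\,\E_g\|T_g\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R$ be the resolvent at $X_g=x$. By the Neumann series, the resolvent at any other point of the disc $|X_g|\le K$ has the form $|R|^{1/2}\mathcal K|R|^{1/2}$ with $\|\mathcal K\|\le2$. Hence $|\nabla_g^3F|\le C\|T_g(x)\|\,\|T_g(x)\|_2^2$ on this disc, and Lemma \ref{le:Stein} applies.

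(ii) Clearly $|\Delta_gF|\le C\|T_g\|_2^2$. Let $X_g'$ be an independent copy of $X_g$, let $\mathcal V=\mathcal V_g(X_g'-X_g)$, and use primes for quantities evaluated at $X'_g$. Since $X_g$ is centered,
\[
\E_g[X_g\cdot\nabla_gF]=\tfrac12\E_g\E_g'\,\Re\tr(R'\mathcal V-R\mathcal V).
\]
We have $R'\mathcal V=(1+R\mathcal V)^{-1}R\mathcal V$. So if $\lambda_j$ are the eigenvalues of $R\mathcal V$, those of $R'\mathcal V$ are $\lambda_j'=\lambda_j/(1+\lambda_j)$. As $\lambda_j'-\lambda_j=-\lambda_j\lambda_j'$, we get
\[
|\tr(R'\mathcal V-R\mathcal V)|\le\tfrac12\sum_j\big(|\lambda_j|^2+|\lambda_j'|^2\big).
\]
The $\lambda_j$ are also the eigenvalues of the product of a unitary matrix and $|R|^{1/2}\mathcal V|R|^{1/2}$. By Schur's inequality, $\sum|\lambda_j|^2\le8K^2\|T_g\|_2^2$. The same argument applies to $\lambda_j'$ and $T'_g$.
\end{proof}

\begin{lemma}\label{le:apriori}
\begin{enumerate}[(i)]
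\item For $\eta\ge K^6/\sqrt n$ we have $\|m(\eta)\|_{L_2}\le CK^2$.
\item With probability at least $1-n^{-10}$, $\bar m(\eta)\le K^4+K^{12}/(d\eta)$ for all $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $K\|T_g\|\le K^{-5}$. By Lemma \ref{le:defect}(i) and \eqref{eq:sums}, the last sum in \eqref{eq:basic} is at most $CK^{-3}d\,\E\bar m^2$. Take the supremum over $\eta$ and use \eqref{eq:dyadic} and \eqref{eq:norm}. This gives $m_*^2\le CK^2m_*+CK^{-1}m_*^2$, and so $m_*\le CK^2$.

(ii) Let $\eta\ge K^8/d$ and $p=\lfloor K\rfloor$. Since $d\le\sqrt n$, we have $K/(\eta\sqrt n)\le K^{-7}$. Let $m_g$ be the value of $m$ with $X_g$ replaced by $0$. By Weyl's inequality, $m_g/m=1+O(K^{-7})$. Hence $m_g^p/m^p\in[1/2,2]$ and $|m^p-m_g^p|\le CKm^{p-1}|m-m_g|$.

Multiply $\mathcal D_g$ by $m_g^p$, which does not depend on $X_g$, take expectations and sum over $g$. By \eqref{eq:sums}, \eqref{eq:Euler} and Lemma \ref{le:defect}(i),
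\begin{equation}\label{eq:high}
d\,\E m^{p+2}\le2d\,\E m^p\|A\|\bar m+CK^{-5}d\,\E m^p\bar m^2+CK^2\,\E m^{p-1}\sum_g|m-m_g|\,|\nabla_gF| .
\end{equation}
Since $m=\frac1{2d}\Im\tr R$, the resolvent expansion to second order gives
\[
|m-m_g|\le\frac1{2d}|\tr R^2\mathcal V_g(X_g)|+\frac{CK^2}{d\eta}\|T_g\|_2^2 .
\]
By \eqref{eq:Schur},
\[
\sum_g|\tr R^2\mathcal V_g(X_g)|^2\le\frac{CK^2\|R^2\|_2^2}d\le\frac{CK^2m}{\eta^3},\qquad\sum_g|\nabla_gF|^2\le\frac{C\|R\|_2^2}d\le\frac{Cm}\eta .
\]
Also $|\nabla_gF|\le Cn^{-1/2}\tr|R|\le C\bar m$. So the sum in \eqref{eq:high} is at most $CKm/(d\eta^2)+CK^2\bar m^3/\eta$. Using $d\eta\ge K^8$, we arrive at
\[
\E m^{p+2}\le C\,\E\big[m^p\|A\|\bar m+m^p+K^{-5}m^p\bar m^2+K^{-4}m^{p-1}\bar m^3\big].
\]
Define $m_*$ as in \eqref{eq:dyadic}, with the exponent $p+2$ and $\eta'=K^8/d$. H\"older's inequality gives $m_*^{p+2}\le CK^2m_*^{p+1}+CK^{-1}m_*^{p+2}$, so $m_*\le CK^2$.

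By \eqref{eq:dyadic} and Markov's inequality, $\p(\bar m(\eta')>K^4)\le(C/K)^{p+2}\le n^{-10}$. It remains to note that $\bar m(\eta)$ is nonincreasing and $\eta\bar m(\eta)$ is nondecreasing.
\end{proof}

\subsection{Almost null vectors}

On scales below $n^{-1/2}$ a single coefficient may move a singular value by more than $\eta$. The next lemma shows that the group elements for which this happens carry little of the variance.

\begin{lemma}\label{le:spread}
Assume that $d\ge K^{200}$. With probability at least $1-n^{-10}$ the following holds. For all unit vectors $v,w$ with $|Mv|\le K^{-24}$ and all sets $J\subset G$ with $|J|\le K^{-155}n$,
\[
\frac dn\sum_{g\in J}|w^*\Lambda(g)v|^2\le K^{-5}.
\]
\end{lemma}

\begin{proof}
Put $\vartheta=K^{-5}$. We first construct a deterministic set $\mathcal F$ of at most $\exp(CdK^{-143})$ unit vectors with the following property: whenever $v,w,J$ violate the displayed inequality, $|e^*v|^2\ge\vartheta^4/128$ for some $e\in\mathcal F$.

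Given such $v,w,J$, let $c_g=w^*\Lambda(g)v$ and $Y=\frac dn\sum_{g\in J}\bar c_g\Lambda(g)$. Then $|Yv|\ge w^*Yv>\vartheta$. By \eqref{eq:Schur}, the matrices $\sqrt{d/n}\,\Lambda(g)$ form a Parseval frame. Hence $\|Y\|_2^2\le\frac dn\sum_{g\in J}|c_g|^2\le1$. By the Cauchy--Schwarz inequality,
\[
\frac dn\sum_{g\in J}(|\Re c_g|+|\Im c_g|)\le b:=(2dK^{-155})^{1/2}.
\]
Thus $Y=b\,\E[\omega\Lambda(g)]$ for a suitable random pair $(\omega,g)\in\{0,\pm1,\pm i\}\times G$.

Take $k=\lceil Cb^2\vartheta^{-2}\log(2d)\rceil\le CdK^{-144}$ independent samples of this pair. By Lemma \ref{le:concentration}(i), some matrix $Y'=\frac bk\sum_{l\le k}\omega_l\Lambda(g_l)$ satisfies $\|Y-Y'\|\le\vartheta/8$. There are at most $(5n)^k$ matrices of this form. Let $\mathcal F$ consist of an orthonormal basis of right singular vectors of each of them.

We have $\|Y'\|\le9/8$ and $|Y'v|\ge7\vartheta/8$. Since $\|Y\|_2\le1$, at most $64/\vartheta^2$ singular values of $Y'$ exceed $\vartheta/4$. The projection of $v$ onto the span of the corresponding singular vectors has squared length at least
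\[
(8/9)^2\big(\tfrac{49}{64}-\tfrac1{16}\big)\vartheta^2\ge\vartheta^2/2.
\]
So one of these vectors has the required property.

Now let $\eta=K^{-24}$, and for $e\in\mathcal F$ put $f_e=\eta^2e^*(M^*M+\eta^2)^{-1}e$. If $|Mv|\le\eta$, the Cauchy--Schwarz inequality gives $f_e\ge|e^*v|^2/2$. It is therefore enough to show that with high probability $f_e<K^{-20}/256$ for all $e\in\mathcal F$.

Conjugation of $A$ by $\Lambda(h)$ permutes the coefficients, so it preserves the law of $M$. By Schur's lemma $\E(M^*M+\eta^2)^{-1}$ is a scalar matrix. Hence $\E f_e=\eta\,\E m(\eta)\le CK^{-22}$, by Lemma \ref{le:apriori}(i).

We have $f_e=\eta\,\Im(\tilde e^*R\tilde e)$ with $\tilde e=(0,e)$. By the resolvent expansion, changing $X_g$ within the disc of radius $K$ changes $f_e$ by at most $2K|\nabla_gf_e|+4K^2/(n\eta^2)$. By \eqref{eq:Schur}, $\sum_g|\nabla_gf_e|^2\le C/(d\eta^2)$. So the squares of these changes add up to at most $CK^4/(d\eta^4)=CK^{100}/d$. Lemma \ref{le:concentration}(ii) gives
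\[
\p(f_e>\E f_e+K^{-21})\le\exp(-cdK^{-142}).
\]
A union bound over $\mathcal F$ ends the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Wegner}}

By \eqref{eq:dyadic} it suffices to bound $m$. If $d\le K^{200}$, then $\eta_*\ge K^6/\sqrt n$ and Lemma \ref{le:apriori}(i) applies. Assume therefore that $d>K^{200}$ and $\eta\ge\eta_*$. Define the random set $J=\{g\colon\|T_g\|_2>K^{-6}\}$.

Fix $g$ and all the variables other than $X_g$, and let $x$ minimize $\|T_g(x)\|_2$ over $|x|\le K$. If the minimum is at most $K^{-6}$, Lemma \ref{le:defect}(i) gives $|\mathcal D_g|\le CK^{-3}\E_g\|T_g\|_2^2$. Otherwise $g\in J$ for every value of $X_g$, and we use Lemma \ref{le:defect}(ii). Thus
\begin{equation}\label{eq:badset}
\sum_g\E|\mathcal D_g|\le CK^{-3}d\,\E\bar m^2+CK^2\,\E\sum_{g\in J}\|T_g\|_2^2 .
\end{equation}

Consider the intersection of the events in Lemmas \ref{le:apriori}(ii) and \ref{le:spread}. On it, by \eqref{eq:sums} and $d^2\le n$,
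\[
\frac{|J|}n\le\frac{K^{12}d\bar m^2}n\le\frac{2K^{20}}d+\frac{2K^{36}}{nd\eta^2}\le K^{-155}.
\]
Let $w_i,v_j$ be the left and right singular vectors of $M$, and put $p_j=(s_j^2+\eta^2)^{-1/2}$. Then $\|T_g\|_2^2=n^{-1}\sum_{i,j}p_ip_j|w_i^*\Lambda(g)v_j|^2$. For the indices $j$ with $s_j\le K^{-24}$ we apply Lemma \ref{le:spread}. For the others we use $p_j\le K^{24}$ and $\sum_j|w_i^*\Lambda(g)v_j|^2=1$. This gives
\[
\sum_{g\in J}\|T_g\|_2^2\le K^{-5}d\bar m^2+K^{24}\frac{|J|}nd\bar m\le K^{-5}d\bar m^2+K^{-131}d\bar m .
\]
The complement of our event has probability at most $2n^{-10}$, and on it the sum is at most $d/\eta^2\le dn^2$.

Substituting in \eqref{eq:badset} and \eqref{eq:basic}, we obtain $\E m^2\le\E\|A\|\bar m+C\E\bar m+C+CK^{-3}\E\bar m^2$ for all $\eta\ge\eta_*$. By \eqref{eq:dyadic} and \eqref{eq:norm}, $m_*^2\le CK^2m_*+CK^{-1}m_*^2$, and so $m_*\le CK^2$. \qed

\medskip
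If $s_{\min}(M)\le\eta$, then $m(\eta)\ge1/(2d\eta)$. Therefore Proposition \ref{prop:Wegner} implies
\begin{equation}\label{eq:lsv}
\p(s_{\min}(M)\le\eta)\le CK^4d^2\max(\eta,\eta_*)^2\qquad\text{for all }\eta\ge0 .
\end{equation}

\section{Universality of the eigenvalue distribution}\label{sec:universality}

In sums over $\Lambda$ we write $d$ for $d_\Lambda$. The function $\Psi_s$ is always taken in the dimension of its argument.

\subsection{The smoothed potential}

\begin{prop}\label{prop:smoothed}
Assume \eqref{eq:xi} and \eqref{eq:bounded}. Let $s_0=K^{400}/n$ and $z\in\C$, and let $\mu,\sigma$ be as in Theorem \ref{thm:weights}. Then
\[
\Phi(X)=\sum_\Lambda\frac{\mu(\Lambda)}d\Psi_{s_0}(A_\Lambda-z)\qquad\text{satisfies}\qquad\|\Phi(X)-2U_{\Theta_\mu}(z)\|_{L_2}\le K^C\sigma .
\]
\end{prop}

\begin{proof}
Let $\gamma$ be a standard complex Gaussian vector in $\C^G$, independent of $X$. For $t\in[0,1]$ put
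\[
\Phi_t(X)=\E_\gamma\Phi(\sqrt{1-t}\,X+\sqrt t\,\gamma)=\sum_\Lambda\frac{\mu(\Lambda)}d\Psi_{s_0+t/d}\big(\sqrt{1-t}\,A_\Lambda-z\big).
\]
The equality holds because $A_\Lambda$, evaluated at $\gamma$, has the law of $Z/\sqrt d$. The quantity $\Phi_1$ is deterministic. By Proposition \ref{prop:formula}(ii) and $d\le\sqrt n$,
\[
0\le\Phi_1-2U_{\Theta_\mu}(z)\le\sqrt n\,s_0\le K^{400}\sigma.
\]
It remains to bound $W_0$ in $L_2$, where $W_t=\Phi_t(X)-\Phi_1$.

For $s=s_0+t/d$ let $\kappa_\Lambda=\kappa_s(\sqrt{1-t}A_\Lambda-z)$. We claim that $\|\kappa_\Lambda\|_{L_2}\le CK^3$. For $t\ge1/2$ this follows from $\kappa_\Lambda\le(ds)^{-1/2}\le\sqrt2$. For $t<1/2$ it follows from Proposition \ref{prop:Wegner}, applied at the point $z/\sqrt{1-t}$ with $\eta=\sqrt{s_0}\ge\eta_*$.

With suprema over $|X_g|\le K$ and the other variables fixed, define
\[
\beta_g=\sup|\nabla_g^3\Phi_t|,\qquad\alpha_g=\sup|\nabla_g^2\Phi_t|+K\beta_g.
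\]
Corollary \ref{cor:derivatives} applies to these suprema, since $2K/\sqrt n\le c\sqrt s$. Put $\tau=t+s_0$, so that $\tau\le ds$. We obtain
\begin{align*}
\sum_g|\nabla_g\Phi_t|^2&\le C(1-t)\sum_\Lambda\frac{\mu(\Lambda)^2}{d^3}\frac{K^2}s\le C(1-t)\frac{K^2\sigma^2}\tau,\\
\sum_g\alpha_g^2&\le C(1-t)^2\frac{K^2}{n\tau}\sum_\Lambda\mu(\Lambda)\kappa_\Lambda^2,\\
\sum_g\beta_g&\le C(1-t)^{3/2}\frac K{\sqrt n\,\tau}\sum_\Lambda\mu(\Lambda)\kappa_\Lambda .
\end{align*}
The first line uses the orthogonality \eqref{eq:Schur} of different representations. The second uses Jensen's inequality with respect to $\mu$ and $K^2/n\le s$.

The Ornstein--Uhlenbeck equation gives
\[
\frac d{dt}\E W_t^2=\frac1{1-t}\sum_g\E\,W_t\Big(\tfrac12\Delta_g\Phi_t-X_g\cdot\nabla_g\Phi_t\Big).
\]
We apply Lemma \ref{le:Stein} to $h=W_t\nabla_g\Phi_t$, whose divergence is $|\nabla_g\Phi_t|^2+W_t\Delta_g\Phi_t$. On the disc $|X_g|\le K$ we have
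\[
\sup|\nabla_g\Phi_t|\le|\nabla_g\Phi_t|+2K\alpha_g,\qquad\sup|W_t|\le|W_t|+2K\sup|\nabla_g\Phi_t|.
\]
Therefore $\sup|\nabla_g^2h|\le C\big(|W_t|\beta_g+|\nabla_g\Phi_t|\alpha_g+K\alpha_g^2\big)$. Combining this with the three bounds above and $1/n\le\sigma^2$, we get
\[
\Big|\frac d{dt}\E W_t^2\Big|\le\frac{K^C}{t+s_0}\big(\sigma^2+\sigma\|W_t\|_{L_2}\big).
\]
Now $W_1=0$ and $\int_0^1(t+s_0)^{-1}dt\le2K$. So the finite number $w=\sup_t\|W_t\|_{L_2}$ satisfies $w^2\le K^C(\sigma^2+\sigma w)$, which gives $w\le K^C\sigma$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:weights} and \ref{thm:lsv}}

By Schur's inequality, $\E\int|\lambda|^2dL_{A_\Lambda}\le\E\|A_\Lambda\|_2^2/d=1$. Lemma \ref{le:crude} thus shows that the left-hand side in Theorem \ref{thm:weights} never exceeds $C\log n$. Hence all three theorems are trivial if $n$ is bounded or $K>\sqrt n/2$, and we exclude these cases.

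Let $X'$ be the truncated family from Lemma \ref{le:truncation}, and let $A'_\Lambda$ be the corresponding matrices. They satisfy \eqref{eq:bounded} with $2K$ in place of $K$. Below, $\eta_*$, $s_0$ and $m$ refer to $X'$. The event
\[
\Omega=\Big\{\max_\Lambda\|A_\Lambda-A_\Lambda'\|\le Cn^{-3}\Big\}
\]
has probability at least $1-n^{-3}$. Together with \eqref{eq:lsv} this proves Theorem \ref{thm:lsv}.

In view of Proposition \ref{prop:smoothed}, Theorem \ref{thm:weights} will follow if we show that for each $\Lambda$,
\begin{equation}\label{eq:goal}
\frac1{|D|}\E\int_D|\delta(z)|\,dz\le\frac{K^C}{\sqrt n},\qquad\text{where}\quad\delta(z)=\frac1d\Big(\Psi_{s_0}(A'_\Lambda-z)-\log|\det(A_\Lambda-z)|^2\Big).
\end{equation}
Let $M'=A'_\Lambda-z$ have singular values $s_j$, and let $\Omega_z=\Omega\cap\{s_{\min}(M')>\eta_*\}$. By \eqref{eq:lsv},
\[
\p(\Omega_z^c)\le K^Cd/n\le K^C/\sqrt n.
\]

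We first work on $\Omega_z$. Since $\eta_*\ge1/n$, replacing $A_\Lambda$ by $A_\Lambda'$ changes $\delta(z)$ by $O(n^{-2})$. We apply Proposition \ref{prop:formula}(i) to $M'$. For $y\le\eta_*^2$ we bound $(q_y-1/s_0)_+$ by $q_y$, and for $y>\eta_*^2$ by $s_0q_y^2$. The second moment of $q_y$ with respect to the $\mathcal E_j$ is at most $2(\sum_j(s_j^2+y)^{-1})^2$. Hence
\[
0\le\frac1d\big(\Psi_{s_0}(M')-\log|\det M'|^2\big)\le2\eta_*m(\eta_*)+4ds_0\int_{\eta_*}^\infty m(\eta)^2\frac{d\eta}\eta .
\]
By Proposition \ref{prop:Wegner} and $m(\eta)\le1/\eta$, we get $\E|\delta(z)|1_{\Omega_z}\le K^C(\eta_*+ds_0)\le K^C/\sqrt n$.

For the complement, note that $\delta=2(U_{\nu'}-U_\nu)$, where $\nu=L_{A_\Lambda}$ and $\nu'=\E_ZL_{A_\Lambda'+\sqrt{s_0}Z}$. The expected second moments of these measures are at most $1+ds_0\le K^C$. Lemma \ref{le:crude} and $|D|\ge\pi n^{-2}$ give
\[
\frac1{|D|}\E\int_D|\delta(z)|1_{\Omega_z^c}\,dz\le C\log n\,\sup_z\p(\Omega_z^c)+K^Cn^{-2}+Cn^{-4}\le\frac{K^C}{\sqrt n}.
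\]
This proves \eqref{eq:goal} and Theorem \ref{thm:weights}. Theorem \ref{thm:main} is the case $\mu=\mu_G$. \qed

\subsection{Proof of Corollary \ref{cor:rates}}

Part (i) follows from Theorem \ref{thm:main} and the identity $\int f\,d\nu=\frac1{2\pi}\int U_\nu\Delta f\,dz$ for $f\in C_c^2$.

\emph{Upper bounds in (ii).} As before we may assume that $n$ is large and $K\le\sqrt n/2$. By Lemma \ref{le:truncation} and \eqref{eq:norm}, with probability at least $1-Cn^{-3}$ the measure $L_G$ is supported in $\{|z|\le K^2\}$. Since $\E\int|z|^2dL_G\le1$, we get $\E\int_{|z|>K^2}|z|\,dL_G\le C/n$.

By \eqref{eq:Theta}, under $\theta_d$ the variable $|z|^2$ has the law of $(\mathcal E_1+\dots+\mathcal E_k)/d$, with $k$ uniform on $\{1,\dots,d\}$. Thus $\int e^{|z|^2/2}d\Theta_G\le2$, and the same tail bound holds for $\Theta_G$.

Let $\varphi$ be a smooth cutoff which equals $1$ for $|z|\le K^2$, vanishes for $|z|\ge2K^2$, and satisfies $|\nabla^k\varphi|\le CK^{-2k}$ for $k=1,2$. If $f$ is as in the definition of $\dd$ and $f(0)=0$, then $|\Delta(\varphi f)|\le C$. Therefore
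\[
\E\,\dd(L_G,\Theta_G)\le C\,\E\int_{|z|\le2K^2}|U_{L_G}-U_{\Theta_G}|\,dz+\frac Cn\le\frac{K^C}{\sqrt n}.
\]
Mollifying Lipschitz functions on a scale $r\le1$ gives $W_1\le C(r+\dd/r)$. We take $r=n^{-1/4}$.

\emph{Lower bounds.} We have $\int z\,dL_G=n^{-3/2}\tr P_X=X_e/\sqrt n$, where $e$ is the identity of $G$, while $\Theta_G$ and $\theta_\infty$ are centered. The test function $\Re z$ gives the bound for $\dd$.

The measure $L_G$ has at most $N_G$ atoms, and the densities of $\Theta_G$ and $\theta_\infty$ are at most $1/\pi$. Testing with the distance to the set of atoms gives
\[
W_1\ge\int_0^\infty(1-N_Gr^2)_+\,dr=\tfrac23N_G^{-1/2}.
\]

\emph{Upper bounds in (iii).} Since $\mathcal I\ge0$ in Proposition \ref{prop:formula}(iii), we have
\[
2U_{\theta_d}(z)\ge\sup_{y>0}\big(\log(|z|^2+y)-y\big)=2U_{\theta_\infty}(z).
\]
Both measures are radial and have Gaussian tails, so the difference of their potentials decays rapidly. Green's formula gives
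\[
\frac1{2\pi}\int|U_{\theta_d}-U_{\theta_\infty}|\,dz=\frac14\int|z|^2\,d(\theta_d-\theta_\infty)=\frac1{8d}.
\]
Hence $\dd(\theta_d,\theta_\infty)\le1/(4d)$ and $\dd(\Theta_G,\theta_\infty)\le N_G/(4n)$. Mollification gives $W_1(\Theta_G,\theta_\infty)\le C\sqrt{N_G/n}$. It remains to apply (ii). \qed

\section{Further questions}\label{sec:questions}

The results above leave several problems open.

\begin{enumerate}[(I)]
\item Our bound on $\dd$ has the right exponent for every group. The local scale and the bound on $W_1$ are shown to be sharp only when $N_G=n^{1/2+o(1)}$. When small representations dominate, we expect the order of $\E W_1(L_G,\Theta_G)$ to be $(\sum_\Lambda\mu_G(\Lambda)d_\Lambda/n)^{1/2}$, up to logarithmic factors. We have not proved this.

\item Can the factor $K^C$ be removed for smooth test functions, and is a finite fourth moment enough? This would be a first step towards a central limit theorem for linear statistics of the eigenvalues.

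\item We have kept the assumption $\E\xi^2=0$ of \cite{Ad}. For real coefficients one would need real and quaternionic counterparts of Proposition \ref{prop:formula}.

\item Is the Kolmogorov distance between the singular value distribution of $n^{-1/2}P_X$ and its Gaussian mean at most $n^{-1/2+o(1)}$ for every group? The estimates of Section \ref{sec:Gaussian} concern only the hard edge.
\end{enumerate}

\appendix

\section{Auxiliary lemmas}

\begin{lemma}\label{le:Stein}
Let $\xi$ satisfy \eqref{eq:xi} and $|\xi|\le K$. For every $C^2$ map $h\colon\R^2\to\R^2$,
\[
\big|\E\big[\xi\cdot h(\xi)-\tfrac12\operatorname{div}h(\xi)\big]\big|\le CK^3\sup_{|x|\le K}|\nabla^2h(x)| .
\]
\end{lemma}

\begin{proof}
The left-hand side vanishes for affine $h$. Subtract from $h$ its Taylor polynomial of degree one at $0$, and note that $K\ge1$.
\end{proof}

The next lemma quotes \cite[Theorem 6.1.1]{Tr} and \cite[Theorem 6.7]{BLM}.

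\begin{lemma}\label{le:concentration}
\begin{enumerate}[(i)]
\item Let $Y_l$ be independent centered $d\times d$ random matrices with $\|Y_l\|\le b$, and let $Y=\sum Y_l$. If $\|\E YY^*\|\le v$ and $\|\E Y^*Y\|\le v$, then
\[
\p(\|Y\|\ge u)\le2d\exp\Big(-\frac{u^2/2}{v+bu/3}\Big),\qquad\E\|Y\|\le\sqrt{2v\log(2d)}+\frac b3\log(2d).
\]
\item Let $f$ be a function of independent random variables, and let $f_l$ be its infimum over the $l$-th variable. If $\sum_l(f-f_l)^2\le v$ almost surely, then $\p(f>\E f+u)\le e^{-u^2/(2v)}$ for all $u>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:crude}
For a probability measure $\nu$ on $\C$ with finite first moment and $n\ge2$,
\[
|U_\nu(z)-\log(1+|z|)|\le C\log n+\frac2{n^2}\int|\lambda|\,d\nu+\varrho_\nu(z),
\]
where $\varrho_\nu(z)=\int\log_+\big(n^{-3}/|z-\lambda|\big)\,d\nu(\lambda)$ satisfies $\int_\C\varrho_\nu\,dz=\frac\pi2n^{-6}$.
\end{lemma}

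\begin{proof}
We have $|z-\lambda|\le(1+|z|)(1+|\lambda|)$ and $1+|z|\le(2+|\lambda|)\max(1,|z-\lambda|)$. Hence
\[
\big|\log|z-\lambda|-\log(1+|z|)\big|\le2\log(2+|\lambda|)+\log_+(1/|z-\lambda|).
\]
Now use $\log(2+x)\le C\log n+x/n^2$ and integrate.
\end{proof}

\begin{lemma}\label{le:truncation}
Assume \eqref{eq:xi} and \eqref{eq:K}, with $K\le\sqrt n$ and $n$ larger than a universal constant. There is a function $\phi$ such that the variables $X_g'=\phi(X_g)$ satisfy \eqref{eq:xi} and $|X'_g|\le2K$. Moreover, with probability at least $1-n^{-3}$ the corresponding matrices satisfy $\|A_\Lambda-A_\Lambda'\|\le Cn^{-3}$ for all $\Lambda$.
\end{lemma}

\begin{proof}
Regard $\xi^\circ=\xi1_{\{|\xi|\le K\}}$ as a vector in $\R^2$. By \eqref{eq:K}, its mean is $O(n^{-4})$ and its covariance matrix is $\Sigma=\frac12\mathrm{Id}+O(n^{-4})$. Put $\phi(\xi)=(2\Sigma)^{-1/2}(\xi^\circ-\E\xi^\circ)$. Then $|\phi(\xi)-\xi^\circ|\le CKn^{-4}$.

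With probability at least $1-n^{-3}$ we have $|X_g|\le K$ for all $g$. On this event $\|A_\Lambda-A'_\Lambda\|\le C\sqrt n\,Kn^{-4}\le Cn^{-3}$.
\end{proof}

\end{document}
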